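\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\conv}{conv}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Flag numbers of polytopes with few vertices]{A lower bound theorem for the flag numbers of $d$-polytopes with at most $2d+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among $d$-polytopes with $n$ vertices, the cyclic polytope is known to maximise every flag number. We solve the opposite problem, that of minimising each flag number, for all $n\le 2d+1$. For $n\le 2d$, an iterated pyramid over a simplicial prism minimises all flag numbers at once, and it is the only minimiser of each of them, apart from the numbers of vertices and facets. This extends Gr\"unbaum's lower bound conjecture, proved by Xue, from faces to chains of faces. For $n=2d+1$ the answer depends on the factorisations of $d$. In particular, we find the least number of complete flags throughout this range.
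\end{abstract}

\maketitle

\section{Introduction}

Counting the faces of a general polytope says little about how they fit together, and so it has become standard to count chains of faces as well \cite{BayBil85}. Our subject is a basic extremal question about these counts: how few chains of a prescribed type can a $d$-polytope with $n$ vertices have?

Write $[a,b]$ for the set of integers from $a$ to $b$. Let $P$ be a $d$-polytope and let $S\subseteq[0,d-1]$. The \textit{flag number} $f_S(P)$ is the number of chains of faces of $P$ whose set of dimensions is $S$. These numbers make up the \textit{flag vector} $\vf(P)$. We abbreviate $f_{\{k\}}$ to $f_k$; this is the number of $k$-faces. The chains with $S=[0,d-1]$ are the \textit{complete flags}.

A vertex of $P$ is \textit{simple} if it has exactly $d$ neighbours, and \textit{universal} if it is adjacent to all the other vertices. A \textit{non-neighbour} of a vertex $v$ is a vertex that is neither equal nor adjacent to $v$. We denote the vertex figure at $v$ by $P/v$, the pyramid over a polytope $Q$ by $\Pyr Q$, the $d$-simplex by $\Delta(d)$, and the product $\Delta(a)\times\Delta(b)$ by $\Delta(a,b)$. Combinatorially equivalent polytopes are regarded as equal.

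The general bounds for flag numbers are as follows. Billera and Ehrenborg proved them in a stronger form, for the coefficients of the $\mathbf{cd}$-index, and Ehrenborg and Karu \cite{EhrKar07} extended the lower bounds to Gorenstein* lattices.

\begin{proposition}[\cite{BilEhr00}]\label{prop:BE}
Let $v$ be a vertex of a $d$-polytope $P$ with $n$ vertices, and let $C(n,d)$ be the cyclic polytope. Then, for every $S$,
\[f_S(\Delta(d))\le f_S(\Pyr(P/v))\le f_S(P)\le f_S(C(n,d)).\]
\end{proposition}

The upper bound is sharp for every $n$, whereas the bound given by the simplex takes no account of $n$. Sharp lower bounds in terms of $n$ have been harder to obtain, even when $S$ is a singleton. For $s\in[1,d]$, the \textit{triplex} $M(s,d-s)$ of \cite{PinUgoYos19} is the $(d-s)$-fold pyramid over the prism $\Delta(s-1,1)$. It has $d+s$ vertices, and
\begin{equation}\label{eq:phi}
f_k(M(s,d-s))=\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1}.
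\end{equation}
In 1967 Gr\"unbaum \cite[Sec.~10.2]{Gru03} conjectured that these values are the smallest possible. More than fifty years later Xue confirmed this.

\begin{proposition}[\cite{Xue21}]\label{prop:Xue}
Let $P$ be a $d$-polytope with $d+s$ vertices, where $s\le d$, and let $k\in[1,d-2]$. Then $f_k(P)\ge f_k(M(s,d-s))$, with equality only if $P=M(s,d-s)$.
\end{proposition}

For $d\ge2$, the \textit{pentasm} $Pm(d)$, also from \cite{PinUgoYos19}, is the result of cutting off one simple vertex of $M(2,d-2)$. It has $2d+1$ vertices and $d+3$ facets. The next result is due to Pineda-Villavicencio and Yost; the inequality was found independently by Xue \cite{Xue22}.

\begin{proposition}[\cite{PinYos22}]\label{prop:PY}
Let $d\ge4$, let $P$ be a $d$-polytope with $2d+1$ vertices and at least $d+3$ facets, and let $k\in[1,d-2]$. Then $f_k(P)\ge f_k(Pm(d))$, with equality only if $P=Pm(d)$.
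\end{proposition}

Later work has treated polytopes with at most $2d$ vertices and at least $d+3$ facets \cite{PinWanYos25}, with $2d+2$ vertices \cite{PinTriWanYos26}, and with up to $3d-1$ vertices \cite{PinWan25}. All of it concerns single faces. For longer chains, Sj\"oberg and Ziegler \cite{SjoZie20} determined the possible pairs $(f_0,f_{\{0,3\}})$ in dimension four, and bounds for complete flags are surveyed in \cite{BesSchWer18}. As far as we know, the minimisation problem in general dimension has otherwise remained open, except for those flag numbers that are determined by face numbers. We settle it for polytopes with at most $2d+1$ vertices.

\begin{theorem}\label{thm:main}
Let $d\ge3$, let $S\subseteq[0,d-1]$ be nonempty, and let $P$ be a $d$-polytope with $d+s$ vertices.
\begin{enumerate}
\item If $s\le d$, then $f_S(P)\ge f_S(M(s,d-s))$. Unless $S$ is $\{0\}$ or $\{d-1\}$, equality holds only if $P=M(s,d-s)$.
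\item If $3\le s\le d+1$ and $P$ has at least $d+3$ facets, then
\[f_S(P)\ge f_S\bigl(\Pyr^{d+1-s}Pm(s-1)\bigr).\]
The polytope on the right has $d+s$ vertices and $d+3$ facets.
\item For $s=d+1$, the minimum of $f_S(P)$ is attained by $Pm(d)$ or by $\Pyr^{d-a-b}\Delta(a,b)$ for some $a,b\ge2$ with $ab=d$. If $d\ge4$ and $\min S\in[1,d-2]$, then every minimiser is one of these polytopes.
\end{enumerate}
\end{theorem}

Thus, in prime dimensions, the pentasm minimises all flag numbers simultaneously. For complete flags we can name the minimiser in composite dimensions too.

\begin{corollary}\label{cor:complete}
Let $d\ge4$.
\begin{enumerate}
\item A $d$-polytope with $d+s\le2d$ vertices has at least $\frac{2s}{s+1}(d+1)!$ complete flags, and only $M(s,d-s)$ has exactly this many.
\item If $d\ne4,6$, a $d$-polytope with $2d+1$ vertices has at least $\frac13(7d+1)\,d!$ complete flags, and only $Pm(d)$ has exactly this many. For $d=4$ and $d=6$ the minima are $216$ and $10080$, attained only by $\Delta(2,2)$ and $\Pyr\Delta(2,3)$ respectively.
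\end{enumerate}
\end{corollary}

Our proofs of the inequalities do not use the known case $|S|=1$, and so they also give a short proof of that case. Propositions~\ref{prop:Xue} and~\ref{prop:PY} are needed only to identify the minimisers.

The paper is arranged as follows. Sec.~2 collects background material and examines the flag vectors of triplices. Sec.~3 contains the main tool, which applies to polytopes with any number of vertices: a sharp estimate for the gap in the middle inequality of Proposition~\ref{prop:BE}, in terms of the number of non-neighbours of $v$. In Sec.~4 we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:complete}, and state what remains open.

\section{Preliminaries}

Standard facts about polytopes can be found in \cite{Gru03,Zie95}. A polytope counts as a face of itself, and $F\vee G$ denotes the smallest face containing $F$ and $G$.

\subsection{Face figures}

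The \textit{face figure} $P/F$ of an $i$-face $F$ of a $d$-polytope $P$ is a $(d-i-1)$-polytope whose faces $G/F$ correspond to the faces $G\supseteq F$ of $P$. We have $(P/F)/(G/F)=P/G$. Two vertices $G/F$ and $G'/F$ of $P/F$ are adjacent exactly when $\dim(G\vee G')=i+2$. If $F$ contains a simple vertex, then $P/F$ is a simplex.

Whenever a nonempty set $S\subseteq[0,d-1]$ is under discussion, we put
\[i=\min S,\qquad d'=d-i-1,\qquad S'=\{k-i-1: k\in S,\ k>i\},\]
and $\delta=f_{S'}(\Delta(d'))$. Sorting chains by their smallest member gives
\begin{equation}\label{eq:lowest}
f_S(P)=\sum_{\dim F=i}f_{S'}(P/F).
\end{equation}
By Proposition~\ref{prop:BE}, each summand is at least $\delta$.

\subsection{Faces avoiding given vertices}

The following observation is the basis of Xue's proof of Proposition~\ref{prop:Xue}; see \cite[Prop.~3.1]{Xue21}.

\begin{lemma}\label{lem:avoid}
Let $u$ be a vertex of a $d$-polytope, and let $W$ be a set of at most $p\le d$ other vertices. Then some face $D$ of dimension at least $d-p$ contains $u$ and avoids $W$. For each $k\ge0$, at least $\binom{d-p}{k}$ of the $k$-faces of $D$ contain $u$.
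\end{lemma}

\begin{proof}
Start with the whole polytope. As long as the current face contains some $w\in W$, replace it by one of its facets that contains $u$ but not $w$. This takes at most $p$ steps. The last assertion holds because $D/u$ has at least as many faces of each dimension as a simplex of the same dimension.
\end{proof}

\subsection{Three classical results}

Recall that a polytope is \textit{simple} when each of its vertices is.

\begin{proposition}\label{prop:classical}
Let $P$ be a $d$-polytope, where $d\ge2$.
\begin{enumerate}
\item \textup{(Balinski \cite{Bal61})} The graph of $P$ stays connected when at most $d-1$ vertices are deleted.
\item \textup{(\cite[Sec.~6.1]{Gru03}, \cite{McM71})} If $P$ has $d+2$ facets, then $P=\Pyr^{d-a-b}\Delta(a,b)$ for some $a,b\ge1$. In particular, $P$ has $d+1+ab$ vertices and has a quadrilateral face.
\item \textup{(Barnette \cite{Bar71,Bar73})} If $P$ is simple and has at least $d+3$ facets, then for each $k\in[0,d-1]$,
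\[f_k(P)\ge 2f_k(M(d,0))-f_k(\Delta(d)).\]
\end{enumerate}
\end{proposition}

The right side in (iii) counts the $k$-faces of a simplex after two successive vertex truncations. For $k=0$ it equals $3d-1$, and for $k=1$ it equals $\frac12d(3d-1)$.

\subsection{An order on flag vectors}

Let $V_d$ be the space of real vectors $\vx=(x_S)$ indexed by the subsets of $[0,d-1]$, and write $x_k$ for $x_{\{k\}}$. We write $\vx\succeq\mathbf0$ if
\[x_\emptyset=0\qquad\text{and}\qquad x_S\ge x_{\min S}\ge0\quad\text{for every nonempty }S,\]
and $\vx\succeq\vy$ if $\vx-\vy\succeq\mathbf0$. This relation is transitive and is compatible with addition. It is stronger than the componentwise order, and the extra strength will reduce questions of equality to the case $|S|=1$.

\begin{lemma}\label{lem:pyramid}
For each $d\ge2$ there is a linear map $\Pi\colon V_{d-1}\to V_d$ which preserves $\succeq$ and satisfies $\vf(\Pyr Q)=\Pi\vf(Q)$ for all $(d-1)$-polytopes $Q$.
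\end{lemma}

\begin{proof}
For $S=\{k_1<\dots<k_r\}$ and $p\in[0,r]$, let
\[S_p=\{k_1,\dots,k_p,k_{p+1}-1,\dots,k_r-1\}\setminus\{-1,d-1\}.\]
In $\Pyr Q$ there are $f_{S_p}(Q)$ chains of type $S$ in which exactly $p$ faces avoid the apex. So we define $(\Pi\vx)_S=\sum_{p=0}^r x_{S_p}$. Let $\vx\succeq\mathbf0$. Then $(\Pi\vx)_\emptyset=0$. For nonempty $S$, reading $x_{-1}$ and $x_{d-1}$ as $0$, we have
\[(\Pi\vx)_S\ge x_{S_0}+x_{S_r}\ge x_{i-1}+x_i=(\Pi\vx)_i\ge0.\qedhere\]
\end{proof}

\subsection{Triplices and pentasms}

Put $\vt(d,s)=\vf(M(s,d-s))$ for $s\in[1,d]$. Thus $\vt(d,1)$ is the flag vector of the simplex, $\vt(d,d)$ is that of the prism, and $\Pi\vt(d,s)=\vt(d+1,s)$. For $l\in[2,d]$ put
\[\ve(d,l)=\vt(d,l)-\vt(d,l-1).\]
A vertex figure can have many vertices relative to its dimension, so we prolong both sequences. For $d\ge2$ and $l>d$, define
\[\ve(d,l)=\ve(d,d),\qquad \vt(d,l)=\vt(d,l-1)+\ve(d,l).\]
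The components of these vectors are written $t_S(d,s)$ and $e_S(d,l)$. By \eqref{eq:phi},
\begin{equation}\label{eq:ek}
e_k(d,l)=\binom{\max\{d+1-l,1\}}{k}\qquad\text{for all }l\ge2.
\end{equation}

Given a nonempty set $S$, define
\[\theta(s)=t_{S'}(d',s)-\delta.\]
If $d'\le1$, we only use the value $\theta(1)=0$. Now consider the $i$-faces of $M(s,d-s)$. Exactly $\binom{d-s}{i+1}$ of them are spanned by apices of the pyramid, and the figure of such a face is $M(s,d'-s)$. Every other $i$-face contains a vertex of the prism, and these vertices are simple. So \eqref{eq:lowest} becomes
\begin{equation}\label{eq:triplex}
t_S(d,s)=t_i(d,s)\,\delta+\binom{d-s}{i+1}\theta(s)\qquad(1\le s\le d),
\end{equation}
where the last term is absent if $s>d'$.

\begin{lemma}\label{lem:triplex}
Let $d\ge2$.
\begin{enumerate}
\item $t_S(d,d)\le 2t_S(d,1)-1$ for every $S$.
\item $\ve(d,l)\succeq\ve(d,l+1)\succeq\mathbf0$ for every $l\ge2$.
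\item $\Pi\ve(d,l)\succeq\ve(d+1,l)$ for every $l\ge2$, and $\Pi\vt(d,s)\succeq\vt(d+1,s)$ for every $s\ge1$.
\item If $p,q\ge r\ge1$, then $\vt(d,p)+\vt(d,q)\succeq\vt(d,r)+\vt(d,p+q-r)$.
\item If $S$ is nonempty and $s>d'$, then $t_S(d,s)\le t_i(d,s)\,\delta$.
\end{enumerate}
\end{lemma}

Parts (i) and (ii), applied in dimension $d'$, show that $\theta$ is nondecreasing and concave, and that
\begin{equation}\label{eq:theta}
0\le\theta(s)\le\delta-1\qquad\text{for }s\in[1,d'].
\end{equation}
For $d'\le1$ this is trivial.

\begin{proof}
(i) For $S=\emptyset$ both sides are $1$. Otherwise, by \eqref{eq:triplex} and \eqref{eq:phi},
\[2t_S(d,1)-t_S(d,d)=\bigl(2t_i(d,1)-t_i(d,d)\bigr)\delta\ge\binom di\delta\ge1.\]

(ii) We use induction on $d$, so the properties of $\theta$ just listed are available. All the vectors $\ve(d,l)$ have zero $\emptyset$-component. From \eqref{eq:ek} and \eqref{eq:triplex} we obtain the following values, where the second row requires $d\ge3$.
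\[
\begin{array}{c|cccc}
 & i=0 & i=1 & i=2 & i\ge3\\ \hline
e_S(d,d) & \delta-\theta(d') & \delta & 0 & 0\\
e_S(d,d-1)-e_S(d,d) & 2\theta(d')-2\theta(d'-1) & \delta-\theta(d') & \delta & 0
\end{array}
\]
For $S=\{i\}$ we have $\delta=1$ and $\theta=0$, so the rows read $1,1,0,0$ and $0,1,1,0$. For general $S$ the entries are at least this large, by \eqref{eq:theta} and the monotonicity of $\theta$. Hence $\ve(d,d)\succeq\mathbf0$ and, if $d\ge3$, also $\ve(d,d-1)\succeq\ve(d,d)$. For $l\le d-2$, the induction hypothesis and Lemma~\ref{lem:pyramid} give
\[\ve(d,l)-\ve(d,l+1)=\Pi\bigl(\ve(d-1,l)-\ve(d-1,l+1)\bigr)\succeq\mathbf0.\]

(iii) For $l\le d$ we have $\Pi\ve(d,l)=\ve(d+1,l)$. For $l>d$ we have $\Pi\ve(d,l)=\ve(d+1,d)\succeq\ve(d+1,l)$ by (ii). Summing over $l$ gives the second assertion.

(iv) The difference of the two sides is $\sum_{l=r+1}^{p}\bigl(\ve(d,l)-\ve(d,l+q-r)\bigr)$.

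(v) For $s\le d$, equality holds by \eqref{eq:triplex}. For $s>d$, use in addition the inequality $e_S(d,d)\le e_i(d,d)\delta$ from the table.
\end{proof}

Cutting off a simple vertex creates only faces whose figures are simplices, and it does not alter the figures of the nonempty faces that remain. By \eqref{eq:lowest}, its effect on the flag vector therefore depends only on $d$. It turns the simplex into the prism and $M(2,d-2)$ into $Pm(d)$. Hence $\vf(Pm(d))=\vt(d,d)+\ve(d,2)$, and taking pyramids gives
\begin{equation}\label{eq:pentasm}
\vf\bigl(\Pyr^{d+1-s}Pm(s-1)\bigr)=\vt(d,s-1)+\ve(d,2)\qquad(3\le s\le d+1).
\end{equation}

\section{Vertices with non-neighbours}

Throughout this section, $P$ is a $d$-polytope with $d\ge2$, and $v$ is a vertex with exactly $j$ non-neighbours. The idea of comparing $P$ with $\Pyr(P/v)$ underlies Gr\"unbaum's refinement theorem \cite[Sec.~11.1]{Gru03}, as well as Proposition~\ref{prop:BE}. We make the comparison quantitative. The non-neighbours contribute to the sum \eqref{eq:lowest} in two ways: they force additional $i$-faces, and they enlarge the figures of other $i$-faces. There is one lemma for each effect.

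Fix $i\in[0,d-1]$. Let $\mathcal N$ be the set of $i$-faces avoiding $v$, and let $\mathcal G$ be the set of $(i+1)$-faces containing $v$. Put
\[m=t_i(d,j+1)-t_i(d,1)=\sum_{p=1}^{j}\binom{\max\{d-p,1\}}{i},\]
where the second equality is \eqref{eq:ek}.

\begin{lemma}\label{lem:marked}
There is a set $\mathcal M\subseteq\mathcal N$ of $m$ faces, each containing a non-neighbour of $v$, such that every $G\in\mathcal G$ has a facet in $\mathcal N\setminus\mathcal M$.
\end{lemma}

\begin{proof}
List the non-neighbours as $u_1,\dots,u_j$, in order of nonincreasing distance from $v$ in the graph of $P$. For each $p$ there is a face $D_p$ of dimension at least $\max\{d-p,1\}$ which contains $u_p$ and avoids $v,u_1,\dots,u_{p-1}$. For $p\le d-1$ this is Lemma~\ref{lem:avoid}. For $p\ge d$, take the first edge of a shortest path from $u_p$ to $v$.

Choose a set $\mathcal M_p$ of $\binom{\max\{d-p,1\}}{i}$ faces of $D_p$ which have dimension $i$ and contain $u_p$. The members of $\mathcal M_q$ avoid $u_p$ whenever $q>p$. So these sets are disjoint, and their union $\mathcal M$ has $m$ members.

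Let $G\in\mathcal G$. If no facet of $G$ belongs to $\mathcal M$, then any facet of $G$ avoiding $v$ will do. Otherwise, let $p$ be the least index for which $\mathcal M_p$ contains a facet of $G$. Since $v\in G\setminus D_p$, such a facet must equal $G\cap D_p$. It follows that exactly one facet of $G$ belongs to $\mathcal M$ and contains $u_p$.

On the other hand, two facets of $G$ contain $u_p$ and avoid $v$. Indeed, the face $H=u_p\vee v$ of $G$ has dimension at least two, so $u_p$ has distinct neighbours $y,z$ in $H$. Some facet of $G$ contains the edge $u_py$ but not $z$, and another contains the edge $u_pz$ but not $y$. Neither contains $H$, so neither contains $v$. One of these two facets lies in $\mathcal N\setminus\mathcal M$.
\end{proof}

\begin{lemma}\label{lem:far}
Suppose that $1\le j\le d-i-2$, and let $u$ be a non-neighbour of $v$. Then there are at least $\binom{d-1-j}{i+1}$ faces $T$ of dimension $i+1$ such that
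\begin{enumerate}
\item $T$ contains $u$, but contains neither $v$ nor any other non-neighbour of $v$; and
\item $\dim(T\vee v)\ge i+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a neighbour of $u$ in the face $u\vee v$. Then $y\ne v$, so some facet $K$ of $P$ contains the edge $uy$ and avoids $v$. Apply Lemma~\ref{lem:avoid} in $K$, taking $W$ to consist of $y$ and the non-neighbours of $v$ in $K$ other than $u$. As $|W|\le j$, we obtain $\binom{d-1-j}{i+1}$ faces $T\subseteq K$ of dimension $i+1$ which satisfy (i) and avoid $y$.

For each of them, $T\vee v$ contains $u\vee v$, and hence contains $y$. The face $T\vee y$ lies in $K$, and hence avoids $v$. Therefore $T\subsetneq T\vee y\subsetneq T\vee v$, which proves (ii).
\end{proof}

We can now prove the estimate on which everything else rests. It is sharp for each $j\le d-1$, as a simple vertex of $M(j+1,d-j-1)$ shows.

\begin{proposition}\label{prop:gap}
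Let $d\ge2$, and let $v$ be a vertex with $j$ non-neighbours in a $d$-polytope $P$. Then
\[\vf(P)-\vf(\Pyr(P/v))\succeq\vt(d,j+1)-\vt(d,1).\]
\end{proposition}

\begin{proof}
We use induction on $d$. Let $\vx$ be the left side minus the right side. Clearly $x_\emptyset=0$. Fix a nonempty set $S$, with $i,d',S',\delta,\theta$ as in Sec.~2. We must show that $x_S\ge x_i\ge0$.

Take $\mathcal M$ from Lemma~\ref{lem:marked}, and choose for each $G\in\mathcal G$ a facet $\mu(G)\in\mathcal N\setminus\mathcal M$. The map $\mu$ is injective, since $G=\mu(G)\vee v$. Call a member of $\mathcal N\setminus\mathcal M$ \textit{matched} if it is in the image of $\mu$, and \textit{spare} otherwise.

The $i$-faces of $\Pyr(P/v)$ are of two kinds. Those containing the apex correspond to the $i$-faces of $P$ containing $v$, and have the same figures. Those lying in the base correspond to the faces $G\in\mathcal G$, and have figures $\Pyr(P/G)$; here the pyramid over the empty polytope is a point. So \eqref{eq:lowest} gives
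\begin{equation}\label{eq:difference}
f_S(P)-f_S(\Pyr(P/v))=\sum_{F\in\mathcal N}f_{S'}(P/F)-\sum_{G\in\mathcal G}f_{S'}(\Pyr(P/G)).
\end{equation}
Replacing $S$ by $\{i\}$, we see that $x_i=|\mathcal N|-|\mathcal G|-m$ is the number of spare faces. In particular $x_i\ge0$.

For $F\in\mathcal N\setminus\mathcal M$, define
\[
w(F)=\begin{cases}
f_{S'}(P/F)-f_{S'}(\Pyr(P/G)),&\text{if }F=\mu(G);\\
f_{S'}(P/F)-1,&\text{if $F$ is spare}.
\end{cases}
\]
In the first case, $P/G$ is the vertex figure of $P/F$ at $G/F$. Thus $w(F)\ge0$ in both cases, by Proposition~\ref{prop:BE}. Each member of $\mathcal M$ contributes at least $\delta$ to \eqref{eq:difference}, whence
\[f_S(P)-f_S(\Pyr(P/v))\ge m\delta+x_i+\sum_{F\in\mathcal N\setminus\mathcal M}w(F).\]
Since $t_S(d,1)=t_i(d,1)\delta$, it remains to prove that
\begin{equation}\label{eq:goal}
\sum_{F\in\mathcal N\setminus\mathcal M}w(F)\ge t_S(d,j+1)-t_i(d,j+1)\,\delta.
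\end{equation}
The right side is zero if $j=0$, and it is at most zero if $j\ge d'$, by Lemma~\ref{lem:triplex}(v). This covers all cases with $d'\le1$, and in particular the base case $d=2$.

So assume that $1\le j\le d'-1=d-i-2$. By \eqref{eq:triplex}, the right side of \eqref{eq:goal} equals $\binom{d-1-j}{i+1}\theta(j+1)$. For each non-neighbour $u$, select $\binom{d-1-j}{i+1}$ faces $T$ as in Lemma~\ref{lem:far}. No face is selected for two different non-neighbours. Assign each selected face $T$ to one of its facets $F$ that avoids the corresponding vertex $u$. Then $F$ contains neither $v$ nor a non-neighbour of $v$, so $F\in\mathcal N\setminus\mathcal M$. Let $h(F)$ be the number of faces assigned to $F$. Because $T=F\vee u$, each $u$ contributes at most one of them. Consequently
\begin{equation}\label{eq:hits}
0\le h(F)\le j,\qquad\sum_{F\in\mathcal N\setminus\mathcal M}h(F)=j\binom{d-1-j}{i+1}.
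\end{equation}
We claim that
\begin{equation}\label{eq:claim}
w(F)\ge\frac{h(F)}{j}\,\theta(j+1)\qquad\text{for all }F\in\mathcal N\setminus\mathcal M.
\end{equation}

If $F$ is spare, then $w(F)\ge\delta-1\ge\theta(j+1)$ by \eqref{eq:theta}, and \eqref{eq:claim} follows.

Suppose that $F=\mu(G)$. If $T$ is assigned to $F$, then $T/F$ and $G/F$ are vertices of $P/F$, and $T\vee G=T\vee v$ has dimension at least $i+3$. So these two vertices are distinct and nonadjacent. Hence $G/F$ has at least $h(F)$ non-neighbours in $P/F$. As $2\le d'<d$, the induction hypothesis applies to $P/F$. Since $\theta$ is nondecreasing and concave with $\theta(1)=0$, it yields
\[w(F)\ge\theta(h(F)+1)\ge\frac{h(F)}{j}\,\theta(j+1).\]

This proves \eqref{eq:claim}. Summing it and using \eqref{eq:hits}, we obtain \eqref{eq:goal}.
\end{proof}

\section{Main result}

For the sake of the inductions, we prove both inequalities of Theorem~\ref{thm:main} without any upper bound on $s$.

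\begin{theorem}\label{thm:first}
Let $d\ge2$, and let $P$ be a $d$-polytope with $d+s$ vertices. If some vertex of $P$ has $j$ non-neighbours, then
\[\vf(P)\succeq\vt(d,s-j)+\vt(d,j+1)-\vt(d,1)\succeq\vt(d,s).\]
\end{theorem}

\begin{proof}
Call the vertex $v$. The $(d-1)$-polytope $P/v$ has $(d-1)+(s-j)$ vertices. We claim that $\vf(\Pyr(P/v))\succeq\vt(d,s-j)$. For $d=2$ both sides are the flag vector of a triangle. For $d\ge3$, induction on $d$ gives $\vf(P/v)\succeq\vt(d-1,s-j)$, and the claim follows from Lemmas~\ref{lem:pyramid} and~\ref{lem:triplex}(iii). Adding the inequality of Proposition~\ref{prop:gap} gives the first assertion. The second is Lemma~\ref{lem:triplex}(iv) with $r=1$.
\end{proof}

The middle expression improves on $\vt(d,s)$ when the chosen vertex is neither simple nor universal. The next two lemmas deal with polytopes that have no such vertex.

\begin{lemma}\label{lem:simple}
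Let $d\ge2$, and let $P$ be a simple $d$-polytope with $d+s$ vertices and at least $d+3$ facets. Then $\vf(P)\succeq\vt(d,s-1)+\ve(d,2)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:classical}(iii), the number $r=s-2d+1$ is nonnegative. Put
\[\vy=\vt(d,s-d+1)+\vt(d,d)-\vt(d,1)=2\vt(d,d)-\vt(d,1)+r\,\ve(d,d).\]
Lemma~\ref{lem:triplex}(iv) shows that $\vy\succeq\vt(d,s-1)+\ve(d,2)$, so it suffices to prove that $\vf(P)\succeq\vy$.

We have $y_\emptyset=1$, $y_0=3d-1+r=f_0(P)$, and
\[y_1=\tfrac12d(3d-1)+r\le\tfrac12d(3d-1+r)=f_1(P).\]
For $k\ge2$ we have $e_k(d,d)=0$, so $y_k\le f_k(P)$ by Proposition~\ref{prop:classical}(iii). Finally, for nonempty $S$, simplicity gives $f_S(P)=f_i(P)\delta$, while Lemma~\ref{lem:triplex}(v) gives $y_S\le y_i\delta$. Hence $f_S(P)-y_S\ge f_i(P)-y_i\ge0$.
\end{proof}

\begin{lemma}\label{lem:apex}
Let $P$ be a $d$-polytope with at least $d+3$ vertices, each of which is simple or universal. If both kinds occur, then $P$ is a pyramid.
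\end{lemma}

\begin{proof}
Let $U$ be the set of universal vertices. A simple vertex is not in $U$ and is adjacent to all of $U$, so $|U|\le d$.

Suppose that $|U|=d$, and let $z$ be a simple vertex. Its neighbours are precisely the members of $U$, so they span a hyperplane $H$. The polytope lies in the cone generated by the edges at $z$, and $H$ cuts this cone in such a way that the part containing $z$ is the simplex $\conv(U\cup\{z\})$. Thus $H$ strictly separates $z$ from every other simple vertex. But there are at least three simple vertices, and one hyperplane cannot separate each of them from the others.

So $|U|\le d-1$, and by Proposition~\ref{prop:classical}(i) the simple vertices induce a connected graph. Fix $v\in U$. Each simple vertex $z$ lies in exactly one facet $F_z$ avoiding $v$, and $F_z$ contains all the neighbours of $z$ except $v$. Hence adjacent simple vertices have the same facet $F_z$, and by connectivity they all do. Any other facet avoiding $v$ would have all its vertices in $U$, which is too small. So only one facet avoids $v$, and $P$ is a pyramid with apex $v$.
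\end{proof}

\begin{theorem}\label{thm:second}
Let $d\ge2$ and $s\ge3$, and let $P$ be a $d$-polytope with $d+s$ vertices and at least $d+3$ facets. Then
\[\vf(P)\succeq\vt(d,s-1)+\ve(d,2).\]
\end{theorem}

\begin{proof}
We use induction on $d$. Lemma~\ref{lem:simple} disposes of simple polytopes, and with them the case $d=2$. So let $d\ge3$, and suppose that $P$ is not simple.

If some vertex is neither simple nor universal, then its number $j$ of non-neighbours satisfies $j+1\ge2$ and $s-j\ge2$. The conclusion follows from Theorem~\ref{thm:first} and Lemma~\ref{lem:triplex}(iv) with $r=2$.

Otherwise, by Lemma~\ref{lem:apex}, either $P$ is a pyramid or all its vertices are universal. In each case we find a universal vertex $v$ such that $P/v$ has at least $(d-1)+3$ facets. If $P$ is a pyramid, take its apex. If all vertices are universal, take any of them. Then the $3$-faces of $P$ have complete graphs, so they are tetrahedra, and all $2$-faces of $P/v$ are triangles. Moreover $P/v$ has $(d-1)+s$ vertices, so it is not a simplex. Proposition~\ref{prop:classical}(ii) now shows that it has at least $(d-1)+3$ facets.

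The induction hypothesis therefore applies to $P/v$, with the same value of $s$. By Proposition~\ref{prop:gap} and Lemmas~\ref{lem:pyramid} and~\ref{lem:triplex}(iii),
\[\vf(P)\succeq\Pi\vf(P/v)\succeq\Pi\vt(d-1,s-1)+\Pi\ve(d-1,2)\succeq\vt(d,s-1)+\ve(d,2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The inequality is contained in Theorem~\ref{thm:first}. Suppose that equality holds, and that $S$ is neither $\{0\}$ nor $\{d-1\}$. We may assume that $s\ge2$. If $i\ge1$, then $i\in[1,d-2]$, and the definition of $\succeq$ forces $f_i(P)=t_i(d,s)$. So $P=M(s,d-s)$ by Proposition~\ref{prop:Xue}.

Now let $i=0$. Then $d'=d-1\ge2$ and $S'\ne\emptyset$. By Lemma~\ref{lem:triplex}(ii) and \eqref{eq:ek},
\[\theta(s)\ge e_{S'}(d-1,2)\ge\binom{d-2}{\min S'}>0.\]
Write the degree of a vertex $v$ as $d-1+s_v$, so that $s_v\in[1,s]$. Applying Theorem~\ref{thm:first} to each vertex figure in \eqref{eq:lowest}, and then using the concavity of $\theta$, we get
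\[f_S(P)\ge\sum_v\bigl(\delta+\theta(s_v)\bigr)\ge(d+s)\delta+\frac{\theta(s)}{s-1}\bigl(2f_1(P)-d(d+s)\bigr).\]
The triplex satisfies $2f_1-d(d+s)=(d-s)(s-1)$. So, by \eqref{eq:triplex}, the right side equals
\[t_S(d,s)+\frac{2\theta(s)}{s-1}\bigl(f_1(P)-t_1(d,s)\bigr).\]
Hence $f_1(P)\le t_1(d,s)$, and Proposition~\ref{prop:Xue} again gives $P=M(s,d-s)$.

(ii) Combine Theorem~\ref{thm:second} with \eqref{eq:pentasm}.

(iii) By Proposition~\ref{prop:classical}(ii), the $d$-polytopes with $2d+1$ vertices and $d+2$ facets are the polytopes $\Pyr^{d-a-b}\Delta(a,b)$ with $ab=d$ and $a+b\le d$. Given $ab=d$, the latter condition says that $a,b\ge2$. Any other $d$-polytope $P$ with $2d+1$ vertices has at least $d+3$ facets, so Theorem~\ref{thm:second} gives
\[f_S(P)-f_S(Pm(d))\ge f_i(P)-f_i(Pm(d))\ge0.\]
If $d\ge4$ and $i\in[1,d-2]$, then by Proposition~\ref{prop:PY} the last inequality is strict unless $P=Pm(d)$.
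\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
The number of complete flags is $2f_{[1,d-1]}$, so the uniqueness statements of Theorem~\ref{thm:main} apply to it. A simple $k$-polytope has $k!$ complete flags at each vertex, and forming the pyramid over any $k$-polytope multiplies the number of complete flags by $k+2$. Therefore $\Pyr^{d-a-b}\Delta(a,b)$ has
\[\frac{(a+1)(b+1)}{a+b+1}\,(d+1)!\]
complete flags. Taking $(a,b)=(s-1,1)$ proves (i).

By \eqref{eq:pentasm}, the pentasm has $2d\cdot d!+\frac13(d+1)!=\frac13(7d+1)\,d!$ complete flags. If $ab=d$ and $a,b\ge2$, then $a+b\le\frac12d+2$, so the competing polytope has at least $\frac{3d+6}{d+6}(d+1)!$. This is the larger number when $d\ge8$, because
\[9(d+1)(d+2)-(7d+1)(d+6)=2d^2-16d+12>0.\]
There is no competitor for $d=5$ or $d=7$. For $d=4$ and $d=6$ the sole competitor has $216$ and $10080$ complete flags respectively, while the pentasm has $232$ and $10320$. This proves (ii).
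\end{proof}

By duality, Theorem~\ref{thm:main} also determines the least flag numbers of $d$-polytopes with a given number of facets, up to $2d+1$.

Two questions remain open. First, Theorems~\ref{thm:first} and~\ref{thm:second} hold for polytopes with $2d+2$ or more vertices, but we do not claim that they are sharp there. Second, our method does not reach the individual coefficients of the $\mathbf{cd}$-index, of which the flag numbers are nonnegative combinations. We conjecture that $M(s,d-s)$ minimises each of these coefficients among $d$-polytopes with $d+s\le2d$ vertices.

\begin{thebibliography}{99}

\bibitem{Bal61} M.~L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. \textbf{11} (1961), 431--434.

\bibitem{Bar71} D.~W. Barnette, \emph{The minimum number of vertices of a simple polytope}, Israel J. Math. \textbf{10} (1971), 121--125.

\bibitem{Bar73} D.~W. Barnette, \emph{A proof of the lower bound conjecture for convex polytopes}, Pacific J. Math. \textbf{46} (1973), 349--354.

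\bibitem{BayBil85} M.~M. Bayer and L.~J. Billera, \emph{Generalized Dehn--Sommerville relations for polytopes, spheres and Eulerian partially ordered sets}, Invent. Math. \textbf{79} (1985), 143--157.

\bibitem{BesSchWer18} F.~Besau, C.~Sch\"utt, and E.~M. Werner, \emph{Flag numbers and floating bodies}, Adv. Math. \textbf{338} (2018), 912--952.

\bibitem{BilEhr00} L.~J. Billera and R.~Ehrenborg, \emph{Monotonicity of the $\mathbf{cd}$-index for polytopes}, Math. Z. \textbf{233} (2000), 421--441.

\bibitem{EhrKar07} R.~Ehrenborg and K.~Karu, \emph{Decomposition theorem for the $\mathbf{cd}$-index of Gorenstein* posets}, J. Algebraic Combin. \textbf{26} (2007), 225--251.

\bibitem{Gru03} B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Graduate Texts in Mathematics, vol. 221, Springer, New York, 2003.

\bibitem{McM71} P.~McMullen, \emph{The minimum number of facets of a convex polytope}, J. London Math. Soc. (2) \textbf{3} (1971), 350--354.

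\bibitem{PinTriWanYos26} G.~Pineda-Villavicencio, A.~Tritama, J.~Wang, and D.~Yost, \emph{A lower bound theorem for $d$-polytopes with $2d+2$ vertices}, Electron. J. Combin. \textbf{33} (2026), no.~2, P2.26.

\bibitem{PinUgoYos19} G.~Pineda-Villavicencio, J.~Ugon, and D.~Yost, \emph{Lower bound theorems for general polytopes}, European J. Combin. \textbf{79} (2019), 27--45.

\bibitem{PinWan25} G.~Pineda-Villavicencio and J.~Wang, \emph{A lower bound theorem for $d$-polytopes with at most $3d-1$ vertices}, arXiv:2512.07456.

\bibitem{PinWanYos25} G.~Pineda-Villavicencio, J.~Wang, and D.~Yost, \emph{A refined lower bound theorem for $d$-polytopes with at most $2d$ vertices}, arXiv:2501.13399.

\bibitem{PinYos22} G.~Pineda-Villavicencio and D.~Yost, \emph{A lower bound theorem for $d$-polytopes with $2d+1$ vertices}, SIAM J. Discrete Math. \textbf{36} (2022); arXiv:2102.12813.

\bibitem{SjoZie20} H.~Sj\"oberg and G.~M. Ziegler, \emph{Characterizing face and flag vector pairs for polytopes}, Discrete Comput. Geom. \textbf{64} (2020), 174--199.

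\bibitem{Xue21} L.~Xue, \emph{A proof of Gr\"unbaum's lower bound conjecture for general polytopes}, Israel J. Math. \textbf{245} (2021), 991--1000.

\bibitem{Xue22} L.~Xue, \emph{A lower bound theorem for strongly regular CW spheres with up to $2d+1$ vertices}, arXiv:2207.13839.

\bibitem{Zie95} G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol. 152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
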